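\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}

\title{Reducible holonomy groups of pseudo-quaternionic-K\"ahlerian
manifolds of non-zero scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Bezvitnaya, the restricted holonomy group of a
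pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature
can fail to be irreducible only in neutral signature, and it is then
one of two explicit groups. We give a short elementary proof. It rests
on one formula for the curvature along an arbitrary holonomy-invariant
subspace. The formula shows both that a proper invariant subspace
equals its orthogonal complement and that the holonomy algebra induces
all quaternionic endomorphisms on it.
\end{abstract}

\section{Introduction and the results}

A connected pseudo-Riemannian manifold $(M,g)$ of signature $(4r,4s)$,
where $m=r+s\geq 2$, is called pseudo-quaternionic-K\"ahlerian if it
carries a parallel bundle $Q$ of skew-symmetric endomorphisms locally
spanned by anticommuting almost complex structures $I_1$, $I_2$,
$I_3=I_1I_2$. Equivalently, its holonomy group lies in
$\Sp(1)\cdot\Sp(r,s)$. We write $G^0$ for the restricted holonomy group.

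An indefinite metric allows degenerate invariant subspaces, so the
study of $G^0$ does not reduce to the irreducible case. For non-zero
scalar curvature, Alekseevsky and Cort\'es \cite{AC} showed that $G^0$
contains $\Sp(1)$ and has no proper non-degenerate invariant subspace.
Starting from these facts, Bezvitnaya \cite{Bez} determined the
possible non-irreducible groups $G^0$. Later Galaev \cite{Gal}
described the holonomy algebras of all Einstein, not Ricci-flat
pseudo-Riemannian manifolds and treated the para-quaternionic analogue.
His proof uses the lists of irreducible holonomy algebras and of
irreducible linear Lie algebras with non-zero first prolongation.

Apart from the basic properties of curvature and holonomy \cite{Besse},
we quote only the standard decomposition of the curvature tensor, due
to Alekseevsky \cite{Al} in the Riemannian case; see \cite{AC} for
arbitrary signature. It states that $R=\nu R_0+\W$, where
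$\nu=\frac{\mathrm{scal}}{4m(m+2)}$ is constant, each $\W(X,Y)$
commutes with $Q$, and
\begin{equation}\label{R0}
R_0(X,Y)=\frac12\sum_{\alpha=1}^3 g(X,I_\alpha Y)I_\alpha
+\frac14\Big(X\wedge Y+\sum_{\alpha=1}^3I_\alpha X\wedge I_\alpha Y\Big).
\end{equation}
Here $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$.

Fix $x\in M$. We regard $V=T_xM$ as the \emph{right} quaternionic
vector space $\HH^{r,s}$, where $-I_1,-I_2,-I_3$ are the
multiplications by $i,j,k$. Its Hermitian form satisfies
\[
\ip{Xa}{Yb}=\bar a\ip{X}{Y}b,\qquad g(X,Y)=\re\ip{X}{Y}.
\]
For $a\in\HH$ put $J_aX=Xa$. Then $\spl(1)=\{J_a\mid a\in\im\HH\}$,
while $\spl(r,s)$ consists of the $\HH$-linear skew-symmetric
endomorphisms of $V$. The first term of \eqref{R0} equals
$-\frac12J_{\im\ip{X}{Y}}$, and the second commutes with $Q$. Hence,
with $c=-\nu/2$,
\begin{equation}\label{lin}
\text{the map}\quad Z\mapsto R(X,Y)Z-c\,Z\ip{X}{Y}\quad
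\text{is $\HH$-linear for all $X,Y\in V$.}
\end{equation}
We use the decomposition only through \eqref{lin}.

Suppose that $s=r$ and that $W\subset V$ is an isotropic quaternionic
subspace of quaternionic dimension $r$. A basis
$p_1,\dots,p_r,q_1,\dots,q_r$ of $V$ will be called \emph{adapted} if
the $p_l$ span $W$, $\ip{q_l}{p_n}=\delta_{ln}$ and $\ip{q_l}{q_n}=0$.
Write $B^*=\bar B^t$ and $S=\{B\in\Mat(r,\HH)\mid B^*=-B\}$. In an
adapted basis, the stabilizer $\spl(r,r)_W$ of $W$ in $\spl(r,r)$
consists of the matrices
\[
(C,B):=\begin{pmatrix}C&B\\0&-C^*\end{pmatrix},\qquad
C\in\Mat(r,\HH),\quad B\in S.
\]
Let $\h_0=\spl(1)\oplus\{(C,0)\mid C\in\Mat(r,\HH)\}$. The connected
groups with Lie algebras $\h_0$ and $\spl(r,r)_W$ are denoted by $H_0$
and $\Sp(r,r)_W$. We give new proofs of the following two results
of~\cite{Bez}.

\begin{theorem}\label{Main}
Suppose that the restricted holonomy group $G^0$ of a
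pseudo-quaternionic-K\"ahlerian manifold of signature $(4r,4s)$ and of
non-zero scalar curvature is not irreducible. Then $s=r$, and there is
a $G^0$-invariant isotropic quaternionic subspace $W$ of quaternionic
dimension $r$. Moreover, $G^0$ is either $\Sp(1)\cdot\Sp(r,r)_W$ or, in
a suitable adapted basis, $H_0$.
\end{theorem}

\begin{proposition}\label{Sym}
If $G^0=H_0$, then $\nabla R=0$.
\end{proposition}

The proof in \cite{Bez} first quotes local indecomposability. It then
excludes non-maximal isotropic subspaces by a computation in a Witt
basis. In the remaining case it describes the spaces of algebraic
curvature tensors, using the curvature of the symmetric space
$\mathrm{SL}(r+1,\HH)/\mathrm{S}(\mathrm{GL}(1,\HH)\times\mathrm{GL}(r,\HH))$.
Here these three stages are replaced by formula \eqref{key} below, which
holds for \emph{every} invariant subspace and takes a few lines to
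prove. No classification, model space or representation theory is
needed. The other facts quoted in \cite{Bez}, namely the inclusion
$\Sp(1)\subset G^0$ and the irreducibility of $S$, are proved directly.

Several ingredients are known. Lemma~\ref{sp1} is a result of
\cite{AC}, and we prove it by the usual trace argument. The vanishing
of $R$ on $U\times U^\perp$ and its combination with the Bianchi
identity are standard, and both appear in \cite{Bez}. The right-hand
side of \eqref{key} is the familiar expression for the difference of
two quaternionic connections, see \cite{AM}. The comparison of $ij$
with $ji$ in Lemma~\ref{formula} is the classical proof that
$\gl(r,\HH)$ has zero first prolongation, a fact also used in
\cite{Bez}. Finally, the splitting of the holonomy algebra by the
element $\xi$ in Step~3 follows \cite{Bez}.

\section{Proof of Theorem \ref{Main}}

Let $\g\subset\spl(1)\oplus\spl(r,s)$ be the holonomy algebra at $x$.
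It determines $G^0$, has the same invariant subspaces, and contains all
the endomorphisms $R(X,Y)$. By assumption, $c\neq0$. We will use the
first Bianchi identity and the symmetry
\begin{equation}\label{pair}
g(R(X,Y)Z,T)=g(R(Z,T)X,Y).
\end{equation}

\begin{lemma}\label{sp1}
The algebra $\g$ contains $\spl(1)$.
\end{lemma}

\begin{proof}
Let $a\in\im\HH$. If $A$ is $\HH$-linear, then the real trace of $AJ_a$
is zero, because $AJ_a$ anticommutes with $J_b$ for a unit imaginary
quaternion $b\perp a$. Let $(e_l)$ and $(e^l)$ be $g$-dual real bases
of $V$. By \eqref{pair} and \eqref{lin},
\[
\sum_l g(R(e_la,e^l)X,Y)=\tr\big(R(X,Y)J_a\big)
=4mc\re\big(a\ip{X}{Y}\big)=-4mc\,g(Xa,Y).
\]
Thus $-4mc\,J_a=\sum_lR(e_la,e^l)\in\g$.
\end{proof}

In particular, every $\g$-invariant real subspace $U\subset V$ is
quaternionic. So is its orthogonal complement $U^\perp$, which is again
invariant.

\begin{lemma}\label{formula}
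Let $U\subset V$ be $\g$-invariant. If $X\in U$, $Y\in U^\perp$ and
$Z\in V$, then $R(X,Y)=0$ and
\begin{equation}\label{key}
R(Z,X)Y=R(Z,Y)X=c\,\big(Y\ip{Z}{X}+X\ip{Z}{Y}\big).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{pair} vanishes, since $R(Z,T)X\in U$.
Hence $R(X,Y)=0$, and the Bianchi identity gives $R(Z,X)Y=R(Z,Y)X$.
Fix $Z$ and define $D\colon U\times U^\perp\to V$ by
\begin{align*}
D(X,Y)&=\big(R(Z,X)Y-c\,Y\ip{Z}{X}\big)-c\,X\ip{Z}{Y}\\
      &=\big(R(Z,Y)X-c\,X\ip{Z}{Y}\big)-c\,Y\ip{Z}{X}.
\end{align*}
By \eqref{lin}, the first line is $\HH$-linear in $Y$ and the second is
$\HH$-linear in $X$. Therefore
\[
D(X,Y)\,ij=D(Xi,Yj)=D(X,Y)\,ji,
\]
and so $D=0$.
\end{proof}

Now let $W$ be any $\g$-invariant subspace other than $0$ and $V$.

\medskip\noindent
\emph{Step 1: $W=W^\perp$.}
Choose $X\in W$ and $Z\in V$ with $\ip{Z}{X}=1$. For each
$Y\in W^\perp$, formula \eqref{key} gives
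\[
Y=c^{-1}R(Z,Y)X-X\ip{Z}{Y}\in W.
\]
So $W^\perp\subset W$. The same argument for the non-zero invariant
subspace $W^\perp$ gives the opposite inclusion. Thus $W$ is isotropic
of half the dimension of $V$, which forces $s=r$ and $\dim_\HH W=r$.
By Lemma~\ref{sp1}, $\g=\spl(1)\oplus\kk$, where
$\kk=\g\cap\spl(r,r)\subset\spl(r,r)_W$.

\medskip\noindent
\emph{Step 2: every $\HH$-linear endomorphism of $W$ is the restriction
of an element of $\kk$.}
For $X\in W$ and $Z\in V$, the endomorphism
$K(Z,X)=c^{-1}R(Z,X)-J_{\im\ip{Z}{X}}$ belongs to $\kk$ by \eqref{lin}
and Lemma~\ref{sp1}. Since $W=W^\perp$, formula \eqref{key} reads
\[
K(Z,X)Y=X\ip{Z}{Y}+g(Z,X)Y,\qquad Y\in W.
\]
In an adapted basis we have $\sum_lp_l\ip{q_l}{Y}=Y$ for $Y\in W$. Hence
\[
\xi=\frac1{r+1}\sum_{l=1}^rK(q_l,p_l)\in\kk
\]
is the identity on $W$. The elements $K(Z,X)-g(Z,X)\xi$ of $\kk$
restrict to the maps $Y\mapsto X\ip{Z}{Y}$. These span all $\HH$-linear
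endomorphisms of $W$.

\medskip\noindent
\emph{Step 3: the two possibilities.}
We have $\xi=(1,B_0)$ for some $B_0\in S$, so $\xi^2=\id$. The
$(-1)$-eigenspace of $\xi$ is a quaternionic complement to $W$, and it
is isotropic because $\xi$ is skew-symmetric. Choosing $q_1,\dots,q_r$
in this eigenspace, we get an adapted basis in which $\xi=(1,0)$. Since
$[\xi,(C,B)]=(0,2B)$, the algebra $\kk$ contains $(0,B)$ and $(C,0)$
whenever it contains $(C,B)$. By Step~2,
\[
\kk=\{(C,B)\mid C\in\Mat(r,\HH),\ B\in L\}
\]
for a real subspace $L\subset S$. If $L=0$, then $\g=\h_0$. It remains
to show that $L\neq0$ implies $L=S$.

Put $C\cdot B=CB+BC^*$, so that $[(C,0),(0,B)]=(0,C\cdot B)$. For
$B\in L$ and any matrix $C$, the space $L$ contains $C\cdot B$, and
hence also
\[
CBC^*=\tfrac12\big(C\cdot(C\cdot B)-C^2\cdot B\big).
\]
Let $0\neq B\in L$. There is a column $v\in\HH^r$ for which the
imaginary quaternion $a=v^*Bv$ is non-zero. Otherwise polarization
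would give $u^*Bv=-v^*Bu=\overline{u^*Bv}$ for all $u,v$, whereas a
non-zero sesquilinear form takes all quaternionic values. Let $C_l$ be
the matrix whose $l$-th row is $v^*$ and whose other rows are zero.
Then $L$ contains the scalar matrix $\sum_lC_lBC_l^*=a1$. Every
$B'\in S$ equals $(\frac12B'a^{-1})\cdot(a1)$, so $L=S$ and
$\g=\spl(1)\oplus\spl(r,r)_W$. \qed

\section{Proof of Proposition \ref{Sym}}

The group $H_0$ preserves $W$ and the span $W'$ of $q_1,\dots,q_r$.
Locally these give complementary parallel distributions, each equal to
its orthogonal complement. Lemma~\ref{formula}, whose proof only needs
the invariant subspace to be quaternionic, applies to both of them at
every point. It shows that $R(W,W)=R(W',W')=0$. For $X\in W$ and
$X'\in W'$ it gives $R(X',X)$ on $W$ and $R(X,X')$ on $W'$ by
\eqref{key}. Thus $R$ is expressed through the constant $c$, the
projections onto $W$ and $W'$, and the tensor
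\[
(X,Y,Z)\mapsto Y\ip{Z}{X}
=g(Z,X)Y-\sum_{\alpha=1}^3g(Z,I_\alpha X)I_\alpha Y.
\]
This tensor depends only on $g$ and $Q$, so it is parallel, as are the
projections. Hence $\nabla R=0$. \qed

\end{document}
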